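\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}
\begin{titlepage}

\begin{center}
{\LARGE General regular solution of the Nambu--Goto \\
string with Gauss--Bonnet term}
\vskip 1cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the classical equations of the open Nambu--Goto string with
Gauss--Bonnet term for all smooth world sheets without cusps. Reflection at a
string end acts as a Darboux transformation. The solutions correspond one to
one to freely chosen amplitudes and angles. The angles grow linearly in time,
so the Liouville field is always almost periodic. We compute the mass $M$ and
the spin $J$ of every such solution and find their exact range,
$\sqrt{\alpha/\gamma}\,M<J\le J_{\rm rod}(M)$, where $\gamma$ is the tension
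and $\alpha$ the Gauss--Bonnet coupling. Only the rotating rod attains the
upper bound.
\end{abstract}

\vskip 2cm
\end{titlepage}

Open strings serve as effective models of thin objects of finite length, such
as a vortex joining two monopoles or the colour flux tube in a meson. Much of
what distinguishes one such model from another is located at the string ends.
An interaction at the ends leaves the wave equation in the bulk unchanged, but
makes its boundary conditions non--linear. As a rule, one then knows little
more than the rigidly rotating strings and their small oscillations. The
rotating rod is taken to describe the leading Regge trajectory, although other
motions of the same mass might carry a larger spin.

The model with a Gauss--Bonnet term goes back to \cite{bk,zh}, and was put in
the form used here by W\c{e}grzyn \cite{pw}. Hadasz and W\c{e}grzyn \cite{hw}
found the mass, the spin and the linear modes of the rotating rod. Karkowski,
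\'Swierczy\'nski and W\c{e}grzyn \cite{ksw} proved that all motions in four
dimensions are planar. They reduced the generic motion to a delay differential
equation, which they treated step by step and numerically. The later work
known to us \cite{later} concerns rods and their small or semiclassical
fluctuations. In this paper we integrate the model for all world sheets
without cusps, with no assumption that the excitation is small. The main
physical consequence is a sharp two--sided bound on the spin at given mass.

Several of our tools are borrowed. Monodromy invariants of the ordinary
Nambu--Goto string are due to Pohlmeyer \cite{po}, and its finite--gap theory
to Pron'ko \cite{pr}. Monodromy matrices with reflections were introduced by
Sklyanin \cite{sk}. Dirichlet conditions are known to preserve the higher
charges of sine--Gordon type models \cite{gz}; see \cite{ctz} for a recent
application to open strings. We also use closed chains of Darboux
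transformations \cite{vs}, the comb maps of Marchenko and Ostrovskii
\cite{mo}, and the idea that a geometric closing condition is a double point
of the spectrum \cite{gs}.

The action is
\begin{equation}
S=-\gamma A-\frac{\alpha}{2}S_{GB}\ ,\qquad \gamma,\alpha>0\ ,\qquad
\ell\equiv\sqrt{\alpha/\gamma}\ ,
\label{act}
\end{equation}
where $A$ is the area and $S_{GB}$ the integrated curvature of the world
sheet. Let $e$ be the unit tangent to the trajectory of an end, $s$ its proper
time, and $\nu$ the unit vector tangent to the sheet and orthogonal to $e$. By
the Gauss--Bonnet theorem each end contributes $\pm\alpha\int\nu\cdot de$ to
(\ref{act}). Denote by $\perp$ the part normal to the sheet and put
$B=(d\nu/ds)^\perp$. Then
\begin{equation}
\delta(\nu\cdot de)=d(\nu\cdot\delta e-B\cdot\delta X)
+\delta\nu^\perp\cdot de+\delta X\cdot dB\ .
\label{var}
\end{equation}
The variations $\delta\nu^\perp$ and $\delta X$ are independent at the edge,
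so that
$$(de/ds)^\perp=0\ ,\qquad \alpha\,dB/ds=\pm\gamma\nu\ .$$
Differentiating $B\cdot\nu=0$ gives $|B|=1/\ell$. The span of $e,\nu,B$ is
constant along the edge, and the derivatives of the left-- and right--movers
are proportional to $e\pm\nu$. Hence the planarity found in \cite{ksw} holds
in every dimension, and we may work in three--dimensional Minkowski space.

In the gauge $(\dot X\pm X')^2=0$, $(\ddot X\pm\dot X')^2=-q^2$, with $q>0$,
the induced metric is $e^{-\phi}(d\tau^2-d\sigma^2)$. Up to Poincar\'e
transformations, world sheets correspond to solutions of \cite{pw,ksw}
$$\ddot\phi-\phi''=-2q^2e^{\phi}\ ,\qquad
e^{\phi}=C^2/q^2\ \mbox{ at }\ \sigma=0,\pi\ ,\qquad C^2=q/\ell\ .$$
Put $t=C\tau/2$, $x=C\sigma/2$, $L=\pi C/2$ and $u=(C/q)e^{-\phi/2}$. Let
subscripts $\pm$ on $u$ denote derivatives with respect to $\xi_\pm=t\pm x$.
The metric becomes $4\ell^2u^2(dt^2-dx^2)$, and
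\begin{equation}
u\,u_{+-}-u_+u_-=1\ ,\qquad u=1\ \mbox{ at }\ x=0,L\ .
\label{liou}
\end{equation}

We call a pair $(L,u)$ a {\em regular solution} if $u$ is a smooth positive
solution of (\ref{liou}) on $\mathbb R\times[0,L]$. The zeros of $u$ are the
cusps admitted in \cite{ksw}. We do not classify solutions with cusps. On them
the integral $S_{GB}$ diverges locally, because its density is proportional to
$\partial_+\partial_-\ln u=u^{-2}$. Nor can a cusp develop from regular
initial data, because the conserved Liouville energy bounds $\sup|\phi|$.

Let us examine what happens at the ends. By differentiating (\ref{liou}) one
finds that $V_\pm=1+u_{\pm\pm}/u$ depends on $\xi_\pm$ only. Thus $H_\pm u=u$,
where $H_\pm=-\partial^2+V_\pm$. From now on a prime denotes the derivative of
a function of one variable. Regard $u$ as a function of $(\xi_+,\xi_-)$ and
define
$$a(\xi)=u_+(\xi,\xi)\ ,\qquad b(\xi)=u_-(\xi+2L,\xi)\ .$$
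At both ends $u_-=-u_+$ and $u_{+-}=1-u_+^2$. Differentiating $u_\pm$ along
the ends, we obtain
\begin{equation}
\begin{aligned}
V_+(\xi)&=a^2+a'\ , & V_-(\xi)&=a^2-a'\ ,\\
V_-(\xi)&=b^2+b'\ , & V_+(\xi+2L)&=b^2-b'\ .
\end{aligned}
\label{chain}
\end{equation}
Each reflection is therefore a Darboux transformation, and two of them
reproduce $V_+$ with a shift. Integrating
$\partial_+\partial_-\ln u=u^{-2}$ along the two characteristics gives
\begin{equation}
c(\xi)\equiv a(\xi)+b(\xi)>0\ ,\qquad
\tilde c(\xi)\equiv a(\xi)+b(\xi-2L)>0\ .
\label{pos}
\end{equation}

Let $\psi$ be a column of two real solutions of $H_+\psi=\psi$ with
$\det(\psi,\psi')=1$. The values of $u$ and $u_+$ at $x=0$ imply
\begin{equation}
u=\det\big(\psi(\xi_+),\chi(\xi_-)\big)\ ,\qquad \chi=\psi'-a\psi\ ,
\label{udet}
\end{equation}
and their values at $x=L$ imply
\begin{equation}
\chi(\xi)=\psi'(\xi+2L)+b(\xi)\psi(\xi+2L)\ .
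\label{close}
\end{equation}
Identify a vector $Y$ with the symmetric matrix
$\left(\begin{smallmatrix}Y^0+Y^1&Y^2\\Y^2&Y^0-Y^1\end{smallmatrix}\right)$,
so that $Y\cdot Y=\det Y$. The world sheet with the above metric and gauge is
\begin{equation}
\partial_\pm X=2\ell\,l_\pm\ ,\qquad l_+=\psi\psi^{\sf T}\ ,\quad
l_-=\chi\chi^{\sf T}\ .
\label{emb}
\end{equation}
Of the three classes in \cite{ksw}, only the generic one contains regular
solutions. In the periodic class $\psi$ makes at least a half--turn in an
interval of length $2L$, so (\ref{udet}) has zeros. The `furled' string has a
cusp at its midpoint.

For a solution of $H_+y=zy$, with complex $z=k^2$, define
\begin{equation}
(Ty)(\xi+2L)=-(\partial-b)(\partial-a)\,y(\xi)\ .
\label{Tdef}
\end{equation}
By (\ref{chain}), $Ty$ solves the same equation. For $\tilde y=Ty/z$ the
definition reads
\begin{equation}
\tilde y(\xi+2L)=y+\frac{c}{z}(y'-ay)\ ,\qquad
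\tilde y'(\xi+2L)+b\,\tilde y(\xi+2L)=y'-ay\ ,
\label{match}
\end{equation}
where all omitted arguments are $\xi$. Acting on the data $(y,y')$ at a base
point, $T(z)$ is a real entire matrix with $\det T=z^2$. Its trace does not
depend on the base point, and so generates integrals of motion. Equation
(\ref{close}) and the usual large--$k$ estimates for $y$ give
\begin{equation}
T(1)=1\ ,\qquad
D(z)\equiv\frac{\tr T(z)}{2z}=\cos2Lk+O\big(e^{2L|\im k|}/|k|\big)\ .
\label{Das}
\end{equation}

To describe the possible functions $D$, take numbers $h_0>0$ and $h_n\ge0$,
$n\ge1$, and form the comb
$$\Omega_h=\{\re\Theta>-\pi,\ \im\Theta>0\}\ \setminus\
\Big([ih_0,i\infty)\cup\bigcup_{n\ge1}[n\pi,n\pi+ih_n]\Big)\ .$$
Unlike the combs of \cite{mo}, it has a slit descending from infinity. Let
$\Theta_h(z)$ map the upper half--plane conformally onto $\Omega_h$. We send
$z=0$ to the infinite end of the half--strip $-\pi<\re\Theta<0$, send
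$z=\infty$ to the other infinite end, and put $\Theta_h(1)=0$. The real points
at which $\Theta_h$ is real form a set $E_h$. It is a half--line
$[z_0,\infty)$, $0<z_0<1$, with one gap removed for each non--zero $h_n$,
$n\ge1$. We call $h$ {\em admissible} if $h_n$ decreases faster than any power
of $n$.

For a potential $V$, let $m_\pm(z;\xi)$ be the logarithmic derivatives of the
solutions which are square integrable at $\pm\infty$. Let ${\cal R}(E)$ be the
set of bounded continuous potentials with spectrum $E$ which are
reflectionless, that is, $m_-=\overline{m_+}$ almost everywhere on $E+i0$. We
shall use the following theorem of Sodin and Yuditskii \cite{sy}. Let $E$ be a
half--line with gaps of finite total length. Suppose that it is homogeneous:
for some $\varepsilon>0$, $|E\cap(s-\delta,s+\delta)|\ge\varepsilon\delta$ for
all $s\in E$ and $\delta>0$. Then ${\cal R}(E)$, with locally uniform
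convergence, is homeomorphic to a product of circles, one for each gap, in
such a way that translation of $V$ becomes a linear flow.

Finally, the rotating rods have $M=2\sqrt{\alpha\gamma}\,\mu_0$ and
$J=2\alpha j_0$, where \cite{hw}
\begin{equation}
\mu_0=\frac{\theta}{\cos^2\theta}+\tan\theta\ ,\qquad
2j_0=\frac{\theta}{\cos^4\theta}+3\tan\theta+\tan^3\theta\ ,
\label{rod}
\end{equation}
and $0<\theta<\pi/2$. This defines $J_{\rm rod}(M)$ for all $M>0$.

We will prove three statements.

A. Every regular solution determines an admissible $h$ such that
$$D=\cos\Theta_h\ ,\qquad V_+\in{\cal R}(E_h)\ .$$

B. Every admissible $h$, together with any $V\in{\cal R}(E_h)$, comes from
exactly one regular solution. Regular solutions are thus labelled by the
conserved amplitudes $h$ and by one angle for each non--zero $h_n$, $n\ge1$.
The angles are linear in time, and $u$ is almost periodic in $t$, uniformly in
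$x$.

C. The momentum of every regular solution is timelike, and
\begin{equation}
M=2\sqrt{\alpha\gamma}\;\Theta_h'(1)\ ,\qquad J=-2\alpha\,\Theta_h''(1)\ .
\label{MJ}
\end{equation}
The pairs $(M,J)$ which occur are exactly those with $M>0$ and
\begin{equation}
\sqrt{\alpha/\gamma}\;M<J\le J_{\rm rod}(M)\ .
\label{regge}
\end{equation}
Equality holds only for the rod.

We first need some estimates for $\Theta=\Theta_h$, in the manner of
\cite{mo}. Assume only that the $h_n$ are bounded. By reflection,
$e^{i\Theta}$ is holomorphic off $E_h$, its only zero is a simple one at
$z=0$, and $z\cos\Theta$ is entire. The function
$v(k)=-\ln|e^{i\Theta(k^2)}|$ is positive and harmonic for $\im k>0$. Its
boundary values are even, and bounded apart from a logarithm at $k=0$. The
Poisson representation gives a number $L\ge0$ such that
\begin{equation}
0\le v(k)-2L|\im k|\le{\rm const}
\label{vb}
\end{equation}
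outside a neighbourhood of $k=0$; the lower bound holds everywhere. If $L$
were zero, $\cos\Theta$ would be bounded near $z=\infty$ and would have a
limit there. Since it oscillates between $\pm1$, we have $L>0$.

Consider the bands $(n-1)\pi\le\Theta\le n\pi$ on the positive $k$--axis. By
(\ref{vb}), $d\Theta/dk\ge2L$ on them, so their lengths are at most $\pi/2L$.
By (\ref{vb}) and Cauchy's estimate, $d\cos\Theta/dk$ is bounded for $k\ge1$,
so their lengths are also bounded from below. Next let $(k_n^-,k_n^+)$ be the
$n$--th gap, and cut the $k$--plane along the rest of the real axis. There the
harmonic function
$$v(k)-2L\,\Big|\im\sqrt{(k-k_n^-)(k-k_n^+)}\Big|$$
is bounded from below and has non--negative boundary values, so it is
non--negative. At the midpoint of the gap this gives $k_n^+-k_n^-\le h_n/L$.

Hence $k_n^\pm$ is of order $n$, and the $n$--th gap has length $O(nh_n)$ in
the variable $z$. For admissible $h$, every power of $z$ is integrable over
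the gaps and $E_h$ is homogeneous, so the theorem of \cite{sy} applies.
Moreover $v$ is then integrable on the real axis, and
\begin{equation}
\Theta=2Lk+\frac1\pi\int\frac{v(s)\,ds}{s-k}=2Lk+o(1)\qquad(z\to i\infty)\ .
\label{Thas}
\end{equation}

{\em PART A:}

Let $\im z>0$ and $F=\im(\bar yy')$, so that $F'=-|y|^2\im z$. If
$Ty=z\rho y$, then (\ref{match}) gives
$$(|\rho|^2-1)F(\xi)=\im z\,\Big(\frac{c\,|y'-ay|^2}{|z|^2}
+|\rho|^2\int_\xi^{\xi+2L}|y|^2\Big)\ .$$
The right side is positive by (\ref{pos}). Therefore $|\rho|\ne1$, and
$D(z)\notin[-1,1]$ for non--real $z$.

The eigenfunction with $|\rho|>1$ has $F>0$ on the whole line, so it is square
integrable at $+\infty$. Likewise the other one is square integrable at
$-\infty$. The operator $H_+=-(\partial+a)(\partial-a)$ is non--negative, and
hence in the limit point case at both infinities \cite{ha}. The eigenvectors
of $T$ are therefore $(1,m_\pm)$. Writing the eigenvalues as
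$ze^{\mp i\Theta}$, with $\im\Theta>0$, we have
\begin{equation}
\begin{gathered}
T=z\,(\cos\Theta-iK\sin\Theta)\ ,\\
K=\frac{1}{m_+-m_-}
\begin{pmatrix}-m_+-m_-&2\\-2m_+m_-&m_++m_-\end{pmatrix},\qquad K^2=1\ .
\end{gathered}
\label{TK}
\end{equation}
The first equation in (\ref{match}) allows us to fix the branch of $\Theta$ by
\begin{equation}
\re\Theta=\arg z-\arg\big[z+c\,(m_+-a)\big]+\int_\xi^{\xi+2L}\im m_+\ ,
\label{phase}
\end{equation}
with both arguments in $(0,\pi)$.

At $z=0$ the map $T$ annihilates $\exp\int a$. The solution with
$y'/y=-b(\xi-2L)$ is mapped to a multiple of itself, with
$(Ty)(\xi+2L)=-c\tilde c\,y(\xi)\ne0$. Thus $\tr T(0)\neq0$, and
$ze^{-i\Theta}$ is holomorphic and non--zero at $z=0$. The vanishing
eigenvalue is $ze^{i\Theta}$, so that
\begin{equation}
a(\xi)=m_-(0;\xi)\ .
\label{aweyl}
\end{equation}

Let $E$ be the set of real $z$ with $|D|\le1$. A multiple zero of $D^2-1$ must
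be a double zero interior to $E$, since otherwise $D$ would take values in
$(-1,1)$ off the real axis. In particular $E$ has no isolated points. Up to
constant factors, the entries of $K$ are those of the Weyl matrix of $H_+$. By
(\ref{TK}), $K$ is real and holomorphic on the real axis outside $E$, and
purely imaginary inside $E$. So the spectrum of $H_+$ is $E$, and
$m_-=\overline{m_+}$ on it. Also $z_0=\min E>0$.

We now follow $\Theta$ along the real axis. It is real and increasing on $E$,
while $\re\Theta$ is a locally constant multiple of $\pi$ outside
$E\cup\{0\}$. Letting $z\to-\infty$ in (\ref{phase}), where $m_+=O(k)$, we
find $\re\Theta=0$ for $z<0$. Since $\Theta+i\ln z$ is regular at zero,
$\re\Theta=-\pi$ on $(0,z_0)$. By (\ref{Das}), $\re\Theta\to+\infty$ as
$z\to+\infty$.

From $T(1)=1$ and $\det(T/z)=1$ we get $D(1)=1$ and $D'(1)=0$. Thus $z=1$ is
interior to $E$, with $\Theta(1)\in2\pi\mathbb Z$ and $\Theta'(1)>0$. By
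(\ref{TK}), $K(1)$ is finite and imaginary, so $m_+(1;\xi)$ is finite and
$\im m_+(1;\xi)>0$. The real solution $u(\cdot,\xi)$ has no zero in
$[\xi,\xi+2L]$. Hence the phase advance $\int\im m_+$ in (\ref{phase}) is less
than $\pi$. It follows that $|\Theta(1)|<\pi$, that is, $\Theta(1)=0$.

The boundary values of $\Theta$ therefore trace out $\partial\Omega_h$. Here
$h_0$ is the minimum of $\im\Theta$ for $z<0$, and $h_n$ is its maximum on the
part of the real axis where $\re\Theta=n\pi$. The $h_n$ are bounded by
(\ref{Das}).

Next we show that $\Theta$ is univalent. The function $\ln|ze^{-i\Theta}|$ is
subharmonic in the plane, harmonic off $E$, and of order $1/2$. By Hadamard's
representation \cite{hk} it equals ${\rm const}+\int_E\ln|1-z/s|\,d\varrho(s)$
with a positive measure $\varrho$. Consequently
$$\re\big(z\Theta'(z)\big)=\im z\int_E\frac{s\,d\varrho(s)}{|z-s|^2}>0\ .$$
As a function of $\ln z$, which ranges over a convex strip, $\Theta$ has a
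derivative with positive real part. It is therefore injective.

The same inequality shows that $\re\Theta$ increases along rays, so that
$\re\Theta>-\pi$. This harmonic function then majorizes the Poisson integral
of its boundary values, and tends to infinity for $z\to\infty$ with
$\arg z\le\pi/2$. In the remaining sector $\im\Theta\to\infty$ by (\ref{Das}).
The boundary of the image is thus exactly $\partial\Omega_h$, and
$\Theta=\Theta_h$. Comparison with (\ref{Das}) shows that the number $L$ in
(\ref{vb}) is the width of the strip.

To see that $h$ is admissible, consider the Riccati equation
$r'+r^2=V_+-k^2$. It has a unique formal solution $r=ik+O(1)$ in powers of
$1/k$. If we put $y'/y=r$ in (\ref{match}), then $\tilde y'/\tilde y$ is a
formal solution at $\xi+2L$ with the same leading term, so it equals
$r(\xi+2L)$. In the variables $(y,y'/k)$ the transfer matrices over a fixed
interval are bounded for large real $k$. Given $p$, we may therefore truncate
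$r$ so that the vector ${\bf y}=(1,r/k)$ satisfies
$$(T/z)\,{\bf y}=\rho_1{\bf y}+\rho_2\bar{\bf y}\ ,\qquad
\rho_2=O(k^{-p})\ .$$
The matrix $T/z$ is real and unimodular, so $D=\re\rho_1$ and
$|\rho_1|^2-|\rho_2|^2=1$. Hence $D^2-1\le|\rho_2|^2$, and
$\sinh h_n=O(n^{-p})$.

It remains to bound $V_+$, which we do as in the trace formula of \cite{cr}.
The Green function $G=1/(m_--m_+)$ is a Herglotz function, that is, it maps
the upper half--plane into itself. It is positive below $z_0$ and has argument
$\pi/2$ on $E$. It also has the standard expansion \cite{at}
\begin{equation}
2\sqrt{-z}\,G=1+\frac{V_+(\xi)}{2z}+o(1/z)\qquad(z\to-\infty)\ .
\label{Gas}
\end{equation}
The Herglotz representation of $\ln G$ then gives
\begin{equation}
2\sqrt{z_0-z}\;G(z;\xi)=\exp\int_{\rm gaps}\frac{f(s,\xi)\,ds}{s-z}\ ,\qquad
|f|\le\frac12\ .
\label{Gexp}
\end{equation}
So $V_+=z_0-2\int f\,ds$ is bounded, and A is proved.

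{\em PART B:}

Let $h$ be admissible, $\Theta=\Theta_h$ and $V\in{\cal R}(E_h)$. There is at
most one corresponding solution, since (\ref{vb}) fixes $L$, (\ref{aweyl})
fixes $a$, and (\ref{udet}) fixes $u$. We must show that these formulae do
define a regular solution.

First, $V$ is smooth. Let $\|\cdot\|_r$ be the sup--norm of derivatives up to
order $r$, and suppose that $\|V\|_r<\infty$. From $G'=(m_++m_-)G$ and the
Riccati equation, $\|G\|_{r+2}$ grows at most like a fixed power of $|z|$ as
$z\to-\infty$. By (\ref{Gexp}), the expansion (\ref{Gas}) continues to all
orders, uniformly in $\xi$. Combining its left sides at $z,2z,\dots,(p+1)z$,
we obtain functions $V_z$ with $\|V_z-V\|_0=O(|z|^{-p})$, while the power
bounding $\|V_z\|_{r+2}$ does not depend on $p$. Apply the interpolation
inequality
$$\|\cdot\|_{r+1}\le{\rm const}\,
\|\cdot\|_0^{1/(r+2)}\,\|\cdot\|_{r+2}^{(r+1)/(r+2)}$$
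to $V_{2z}-V_z$, with $p$ large. It shows that $V_z$ converges in
$\|\cdot\|_{r+1}$ along $z=-2^n$. Smoothness follows by induction.

Now {\em define} $T$ by (\ref{TK}). We claim that it is entire, of order at
most $1/2$. It is holomorphic off $E_h$, and real on the rest of the real
axis. The entries of $K$ are real linear combinations of the Herglotz
functions
$$\frac{(m_++s)(m_-+s)}{m_--m_+}\ ,\qquad s=0,\pm1\ .$$
These have argument $\pi/2$ almost everywhere on $E_h$, so their logarithms
continue analytically through the interior of $E_h$. Thus $K$ is imaginary and
$T$ is real there, and $T$ has no jump.

The Herglotz representation also gives $|K|\le{\rm const}\,(1+|z|^2)/|\im z|$.
The function $\ln|T|$ is subharmonic and $\ln|\im z|$ is locally integrable.
Near a band edge $z_*$ we have $\sin\Theta\to0$, and averaging over discs of
radius $|z-z_*|/2$ gives $T=o(1/|z-z_*|)$. So the singularity is removable.
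Averaging over unit discs and using (\ref{vb}) gives the order.

Put $a=m_-(0;\cdot)$ and $V_-=a^2-a'$. Let $b$ be the function $m_-(0;\cdot)$
of the potential $V_-$, and put $\tilde V(\xi+2L)=b^2-b'$. A global solution
of the Riccati equation with a bounded potential is bounded, so all these
functions are smooth and bounded. Each Darboux step preserves the non--zero
spectrum. It creates no eigenvalue at zero, because $\exp(-\int a)$ and
$\exp(-\int b)$ grow at $-\infty$. Thus $V_-$ and $\tilde V$ have spectrum
$E_h$, and in particular $b$ is well defined. The ratio $\exp\int(a+b)$ of two
positive zero--energy solutions for $V_-$ tends to zero at $-\infty$. Their
Wronskian is constant, so $c=a+b>0$.

Formula (\ref{Tdef}) defines a map $\tilde T$ from solutions for $V$ to
solutions for $\tilde V$. On the data at a point $\xi$ it is a real entire
matrix, of order at most $1/2$ and with determinant $z^2$. It preserves square
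integrability at either infinity. Hence $Q=\tilde TT^{-1}$ has determinant one
and sends $(1,m_\pm)$ to $r_\pm(1,\tilde m_\pm)$, where
$$r_\pm=\frac{e^{\pm i\Theta}}{z}\,\big[z+c\,(m_\pm-a)\big]_{\xi-2L}\,
\exp\Big(-\int_{\xi-2L}^{\xi}m_\pm\Big)\ .$$
The only possible pole of $Q$ is at $z=0$. There $m_\pm$, $\tilde m_\pm$ and
$r_+$ are holomorphic, with $r_+\ne0$ and $\tilde m_+\ne\tilde m_-$. The
relation $r_+r_-(\tilde m_--\tilde m_+)=m_--m_+$ shows that $r_-$ is
holomorphic too. So $Q$ is entire, of order at most $1/2$.

For $z\to i\infty$, both $m_\pm$ and $\tilde m_\pm$ equal $\pm ik+O(1/k)$, and
(\ref{Thas}) gives $r_\pm\to1$. Therefore
$$Q_{11}\to1\ ,\qquad Q_{22}\to1\ ,\qquad Q_{12}\to0\ ,\qquad Q_{21}=o(k)\ .$$
Since $Q$ is real, the same holds for $z\to-i\infty$. By the
Phragm\'en--Lindel\"of theorem, an entire function of order less than one
which is $O(|z|^{1/2})$ on the imaginary axis is constant. So $Q$ is constant
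and $\tilde m_\pm=m_\pm+Q_{21}$, and the asymptotics force $Q_{21}=0$. Since
$\xi$ is arbitrary, $\tilde V=V$ and $\tilde T=T$. The chain (\ref{chain}) is
thus closed, with $V_+=V$.

Define $u$ by (\ref{udet}). From $\chi'=-a\chi-\psi$ we get
$\det(\chi,\chi')=1$, and hence
$$uu_{+-}-u_+u_-=\det(\psi,\psi')\det(\chi,\chi')=1\ .$$
Clearly $u=1$ at $x=0$. Since $\Theta(1)=0$, we have $T(1)=1$. Applying
$\partial+b$ to (\ref{Tdef}) then gives (\ref{close}), so $u=1$ at $x=L$.

Formula (\ref{phase}) holds again, because its two sides are continuous, agree
modulo $2\pi$, and agree for $z\to-\infty$. At $z=1$ it says that the phase
advance over $[\xi,\xi+2L]$ is less than $\pi$. So $u(\cdot,\xi)$ has at most
one zero in this interval, and that zero would be simple. As $u=1$ at both end
points, there is none. The solution is regular, and its data are $h$ and $V$.

Finally, (\ref{aweyl}) and (\ref{udet}) express $u(t,\cdot)\in C[0,L]$ as a
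continuous function of the translate $V(\cdot+t)$. By \cite{sy} this translate
moves linearly on a compact torus, which proves B.

{\em PART C:}

Let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\hat Y=Y\epsilon$. The vector product is given by
$\widehat{Y\times Z}=\frac12[\hat Y,\hat Z]$. The unit normal to the sheet is
$N=(\psi\chi^{\sf T}+\chi\psi^{\sf T})/u$, and $N\times l_\pm=\mp l_\pm$. At
both ends, (\ref{udet})--(\ref{emb}) give
$$\ell\,\partial_tN=-\partial_xX\ ,\qquad \partial_tX\times N=\partial_xX\ .$$
According to (\ref{var}), an end carries the Noether momentum
$\pm\alpha B=\pm\gamma\ell N$ and the intrinsic angular momentum
$\pm\alpha N$. Conservation fixes the signs:
\begin{equation}
\begin{aligned}
P&=\gamma\int_0^L\partial_tX\,dx+\gamma\ell\,\big[N\big]_0^L\ ,\\
{\cal J}&=\gamma\int_0^LX\times\partial_tX\,dx
+\big[\gamma\ell\,X\times N+\alpha N\big]_0^L\ .
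\end{aligned}
\label{charges}
\end{equation}
The mass and the spin are defined by $M^2=P\cdot P$ and $MJ=P\cdot{\cal J}$.

Put $\delta=z-1$. Write a solution of $H_+y=zy$ as $y=w\psi$, $y'=w\psi'$,
with a row vector $w$. Do the same for $H_-$, using $\chi$. The two equations
become $w'=-\delta\,w\,\hat l_\pm$. The transformation $\partial-a$ at $x=0$
and the transformation $-(\partial-b)$ at $x=L$ multiply $w$ on the right by
$$1-\delta\,\psi\chi^{\sf T}\epsilon=z^{(1-\hat N_0)/2}\qquad\mbox{and}\qquad
1+\delta\,\chi\psi^{\sf T}\epsilon=z^{(1+\hat N_L)/2}\ ,$$
respectively. Going along the string and back at fixed $t$, we find that $T/z$
acts on $w$ as
$$z^{-\hat N_0/2}\ \overrightarrow{\exp}\Big(\delta\int_0^L\hat l_-\,dx\Big)\
z^{\hat N_L/2}\ \overleftarrow{\exp}\Big(\delta\int_0^L\hat l_+\,dx\Big)\ ,$$
where the arrows point towards the factors with larger $x$.

Let the logarithm of this product be
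$\delta\hat Z_1+\delta^2\hat Z_2+O(\delta^3)$, and put
$Y_\pm(x)=\int_0^xl_\pm\,dx$. The Campbell--Hausdorff formula and
$\ln z=\delta-\delta^2/2+\dots$ give
\begin{align*}
Z_1&=\tfrac12(N_L-N_0)+Y_+(L)+Y_-(L)\ ,\\
Z_2&=-\tfrac14(N_L-N_0)-\tfrac12N_0\times Z_1
-\tfrac12\big(Y_+(L)-Y_-(L)\big)\times N_L\\
&\quad+Y_-(L)\times Y_+(L)+\int_0^L(Y_-\times l_--Y_+\times l_+)\,dx\ .
\end{align*}
The last line equals $-\int_0^L(Y_+-Y_-)\times(l_++l_-)\,dx$. Place the origin
at $X(t,0)$, so that $X=2\ell(Y_+-Y_-)$. Comparison with (\ref{charges})
yields
$$Z_1=\frac{P}{2\sqrt{\alpha\gamma}}\ ,\qquad
Z_2=-\frac{\cal J}{4\alpha}-\frac12N_0\times Z_1\ .$$
The eigenvalues of the logarithm are $\mp i\Theta$, so
$$\Theta^2=\delta^2Z_1\cdot Z_1+2\delta^3Z_1\cdot Z_2+O(\delta^4)\ .$$
Since $\Theta'(1)>0$, the momentum is timelike and (\ref{MJ}) follows.

From now on let $\mu=\Theta'(1)$ and $j=-\Theta''(1)$. If $h_n=0$ for all
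$n\ge1$, then $V_+$ is a constant, $z_0=\sin^2\theta$, and $a=b=\sin\theta$.
This is the rod:
\begin{equation}
\begin{gathered}
u=\frac{\cos\big((2x-L)\cos\theta\big)}{\cos\theta}\ ,\qquad
L=\frac{\theta}{\cos\theta}\ ,\\
\Theta_0=2L\kappa-2\arctan\frac{\sin\theta}{\kappa}\ ,\qquad
\kappa=\sqrt{z-\sin^2\theta}\ .
\end{gathered}
\label{rodTh}
\end{equation}
Here $\Theta_0'=(L+z^{-1}\sin\theta)/\kappa$, and (\ref{MJ}) reproduces the
values (\ref{rod}) found directly in \cite{hw}.

For the upper bound, compare an arbitrary comb with that of the rod having the
same $h_0$. The former is contained in the latter, so
$g=\Theta_0^{-1}\circ\Theta$ is a Herglotz function. It is real and continuous
on an interval $(-\infty,1+\varepsilon)$, with $g(0)=0$ and $g(1)=1$. Hence
$$\frac{g(z)}{z}=g_\infty+\int_{[1+\varepsilon,\infty)}\frac{d\eta(s)}{s-z}\ ,
\qquad g_\infty\ge0\ ,\quad d\eta\ge0\ .$$
Let $I_p=\int(s-1)^{-p}d\eta$. Then $I_1\le1$, and the Schwarz inequality
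gives $I_2^2\le I_3$. Thus
$$R\equiv g'(1)=1+I_2\ge1\ ,\qquad g''(1)=2I_2+2I_3\ge2R(R-1)\ .$$
By the chain rule, $\mu=R\mu_0$ and $j=R^2j_0-\mu_0g''(1)$. Therefore
\begin{equation}
\mu\ge\mu_0\ ,\qquad \frac{j-2\mu}{\mu^2}\le\frac{j_0-2\mu_0}{\mu_0^2}\ .
\label{comp}
\end{equation}
Along the family (\ref{rod}), $\mu_0$ increases from $0$ to $\infty$ and
$dj_0/d\mu_0=1/\cos^2\theta$. This gives
$$\frac{d}{d\mu_0}\,\frac{j_0-2\mu_0}{\mu_0^2}
=\frac{2\theta}{\mu_0^3\cos^2\theta}>0\ .$$
In the second inequality (\ref{comp}) we may therefore replace the rod by the
one with the same mass as our solution. We obtain $J\le J_{\rm rod}(M)$.
Equality requires $R=1$, hence $\eta=0$ and $g(z)=z$.

For the lower bound, let $z(\Theta)$ be the inverse map and $U=\arg z(\Theta)$.
This bounded harmonic function equals $\pi$ on the slit $[ih_0,i\infty)$ and
vanishes on the rest of $\partial\Omega_h$. Consider
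$U(\Theta)-U(-\bar\Theta)$ in the half--strip $0<\re\Theta<\pi$. It vanishes
on the left side and on the base. On the right side it is non--negative and
not identically zero. So it is positive inside.

Near zero, $\ln z(\Theta)=\sum\Lambda_p\Theta^p$ with real coefficients, and
this difference equals $2\im(\Lambda_2\Theta^2+\Lambda_4\Theta^4+\dots)$. It
can be positive in a whole quadrant near zero only if $\Lambda_2>0$. Since
$2\Lambda_2=(j-\mu)/\mu^3$, we get $j>\mu$, which is $J>\ell M$.

It remains to show that all of (\ref{regge}) is attained. Take $h_n=0$ for
$n\ge2$, and allow $0\le h_1\le\infty$. For $h_1=\infty$ the domain is the
slit half--strip $|\re\Theta|<\pi$, and the map is elementary:
$$\cos\Theta=1-\frac{\mu^2(z-1)^2}{2z}\ ,\qquad \mu=\sinh\frac{h_0}{2}\ ,
\qquad j=\mu\ .$$
Near $\Theta=0$, the function $U$ depends continuously on
$(h_0,h_1)\in(0,\infty)\times[0,\infty]$. Indeed, a short piece of a slit, or
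a piece at great height, has small harmonic measure. Thus $\mu$ and $j$ are
continuous.

The normal derivative of $U$ at zero is $1/\mu$. By the maximum principle,
$\mu$ increases with $h_1$ and increases strictly with $h_0$. It lies between
its value for the rod and $\sinh(h_0/2)$, so for fixed $h_1$ it takes every
positive value exactly once. At fixed $\mu$ we thus get a continuous curve
$h_0(h_1)$. Along it $J$ passes from $J_{\rm rod}(M)$ at $h_1=0$ to $\ell M$
at $h_1=\infty$. Every intermediate value occurs for a finite $h_1$, and by B
it belongs to a regular solution. This completes the proof of C.

We close with two examples. For the rod (\ref{rodTh}) all gaps are closed, and
they sit at the points $\Theta_0=n\pi$. With $\omega_n=C\kappa$ and
$\lambda=2\theta/\pi$, this condition becomes
$$\omega_n\tan\frac{\pi(\omega_n+n)}{2}=\lambda\tan\frac{\pi\lambda}{2}\ ,$$
which is the equation for the eigenfrequencies found in \cite{hw}. The $n$--th
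gap thus corresponds to the $n$--th mode of the rod.

If just one gap is open, this mode can be written down at any amplitude.
The potential is then a Lam\'e potential. Let $\wp,\zeta,\sigma$ be the
Weierstrass functions with real half--period $\omega$ and imaginary
half--period $\omega'$. Up to a shift of time, and for some $0<d<\omega$,
\begin{gather*}
V_+(\xi)=2\wp(\xi+\omega')+\wp(d)\ ,\qquad V_-(\xi)=V_+(\xi-d)\ ,\\
a(\xi)=\zeta(\xi+\omega'-d)-\zeta(\xi+\omega')+\zeta(d)\ ,\qquad
b(\xi)=a(\xi-d)\ .
\end{gather*}
The addition theorem gives
$a^2=\wp(\xi+\omega'-d)+\wp(\xi+\omega')+\wp(d)$, so the chain (\ref{chain})
closes when $L=(n+1)\omega-d$ with integer $n$. The functions
$$y_\beta(\xi)=\frac{\sigma(\xi+\omega'+\beta)}{\sigma(\xi+\omega')}\,
e^{-\zeta(\beta)\xi}\ ,\qquad z=\wp(d)-\wp(\beta)\ ,$$
are eigenfunctions of $T$, with
$$e^{-i\Theta}=\frac{\sigma(d+\beta)}{\sigma(d-\beta)}\,
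\exp\big[2L\zeta(\beta)-2(n+1)\zeta(\omega)\beta\big]\ .$$
By Legendre's relation, $\Theta$ grows from $-\pi$ to $n\pi$ as $\beta$ goes
from $\omega$ to $\omega+\omega'$, so the open gap is the $n$--th one. Choose
$\beta$ on this segment with $\Theta=0$, and rescale $\omega,\omega',d,\beta$
together so that $z=1$ there. Then
$$u=\frac{y_\beta(\xi_+)\,(y_{-\beta}'-ay_{-\beta})(\xi_-)
-y_{-\beta}(\xi_+)\,(y_\beta'-ay_\beta)(\xi_-)}
{y_\beta\,y_{-\beta}'-y_{-\beta}\,y_\beta'}\ .$$
For each $n\ge1$ this is a two--parameter family of exact regular solutions,
whose Liouville field has period $2\omega$ in $t$.

\end{document}
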